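\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\st}[1]{\mathrm{#1}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\uu}{\mathbf u}
\newcommand{\zz}{\mathbf z}
\newcommand{\W}{\mathcal W}
\newcommand{\Ac}{A^{\mathrm{cyc}}}

\begin{document}
\title[$(\alpha,t)$-Eulerian polynomials on words]
{Connection formulas and real zeros of $(\alpha,t)$-Eulerian polynomials on words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zeng connected a nine-variable Eulerian polynomial, defined by linear statistics of permutations, with the cycle $(\alpha,t)$-Eulerian polynomials of Carlitz and Scoville. We extend their connection formula, its cyclic companion and its generating function to words with arbitrary multiplicities. All nine variables are kept, and a tenth counts plateaux. We then prove real-rootedness and interlacing in an explicit range of the parameters. For permutations this strengthens the $\gamma$-positivity of the $(\alpha,t)$-Eulerian and $(\alpha,t)$-binomial-Eulerian polynomials to real-rootedness, for all $\alpha>0$ and for $0\le t\le2$ and $0\le t\le1$ respectively. For words it shows that the descent polynomial of Smirnov words of any fixed content, and the cycle-weighted derangement polynomial of any multiset, have only real zeros.
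\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Eulerian polynomials count the set $\Sym_n$ of permutations of $[n]=\{1,\dots,n\}$ by descents, and also by excedances. They are $\gamma$-positive and have only real zeros; see \cite{Pe15}. Carlitz and Scoville \cite{CS74,CS77} refined the first interpretation by left-to-right and right-to-left maxima, and the second by fixed points and cycles:
\[
\Ac_n(x,y,t\,|\,\alpha)=\sum_{\sigma\in\Sym_n}x^{\st{exc}(\sigma)}y^{\st{drop}(\sigma)}t^{\st{fix}(\sigma)}\alpha^{\st{cyc}(\sigma)}.
\]

A word of positive integers is a \emph{Smirnov word} if adjacent letters are distinct. Pad such a word $w$ with a $0$ at each end. We call an entry $w_j$ of $w$
\begin{itemize}
\item a \emph{valley} (\textbf{val}) if both neighbours are larger, and a \emph{peak} if both are smaller;
\item a \emph{double ascent} (\textbf{da}) if $w_{j-1}<w_j<w_{j+1}$;
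\item a \emph{double descent} (\textbf{dd}) if $w_{j-1}>w_j>w_{j+1}$;
\item a \emph{left} (resp.\ \emph{right}) \emph{record} if no entry to its left (resp.\ right) is larger.
\end{itemize}
Let \textbf{lmaxda} and \textbf{lmaxpk} count the left records that are double ascents and peaks. Let \textbf{rmaxdd} and \textbf{rmaxpk} count the right records that are double descents and peaks. Unifying work of Ji \cite{Ji25} and Ji--Lin \cite{JL24}, Xu and Zeng \cite{XZ24} studied, for $\uu=(u_1,u_2,u_3,u_4)$,
\begin{multline*}
A_n(\uu,f,g,t\,|\,\alpha,\beta)=\sum_{\sigma\in\Sym_{n+1}}(u_1u_2)^{\st{val}(\sigma)}u_3^{\st{da}(\sigma)}u_4^{\st{dd}(\sigma)}(\alpha t)^{\st{lmaxda}(\sigma)}(\beta t)^{\st{rmaxdd}(\sigma)}\\
\times(\alpha f)^{\st{lmaxpk}(\sigma)-1}(\beta g)^{\st{rmaxpk}(\sigma)-1}.
\end{multline*}
Throughout the paper we put
\begin{gather*}
xy=u_1u_2,\qquad x+y=u_3+u_4,\\
c=\alpha f+\beta g,\qquad \tau_1=(\alpha u_3+\beta u_4)t,\qquad \tau_2=\alpha\beta t^2u_1u_2 .
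\end{gather*}
The main theorem of \cite{XZ24} is the connection formula
\begin{equation}\label{XZ}
A_n(\uu,f,g,t\,|\,\alpha,\beta)=\Ac_n(x,y,\tau_1/c\,|\,c).
\end{equation}

Dong, Lin and Pan \cite{DLP24} have given a $q$-analogue of Ji's generating function, and Xu and Zeng \cite{XZ26} a continued fraction for a $(p,q)$-analogue of the left side of \eqref{XZ}. These results add statistics, which we do not consider, and they require the letters to be distinct. Our aim is to remove that requirement and then to locate the zeros. A literal transcription of \eqref{XZ} to words fails (Section~\ref{sec:sym}). It is repaired by a statistic that vanishes on permutations.

For any word $w$, let $\bar w$ be the Smirnov word obtained by shrinking each maximal constant factor to one letter, and let $\st{plat}(w)$ be the number of letters removed. The statistics defined above and below are evaluated on $\bar w$.
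\begin{itemize}
\item A double descent and a double ascent of the same value are \emph{twins} if no larger entry is met in moving rightwards from the first to the second. Here we continue at the left end of the word on reaching its right end. Each entry has at most one twin. Let \textbf{tw} be the number of pairs of twins.
\item Let $L_i$ (resp.\ $R_i$) be the number of peaks of value $i$ that are left (resp.\ right) records.
\end{itemize}

Let $\mu=(\mu_1,\dots,\mu_m)$ be a vector of nonnegative integers with sum $n$, and write $\mu!=\prod\mu_i!$ and $\zz^\mu=\prod z_i^{\mu_i}$. Let $\kappa:[n]\to[m]$ be the weakly increasing map that takes $\mu_i$ times the value $i$. We call $\kappa(j)$ the \emph{colour} of $j$. For $\sigma\in\Sym_n$, let $\st{exc}_\mu$, $\st{drop}_\mu$ and $\st{fix}_\mu$ count the $j$ for which $\kappa(\sigma(j))$ is larger than, smaller than and equal to $\kappa(j)$. The classical multiset version of $\Ac_n$ is (see \cite{FZ88,Ze90})
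\[
\Ac_\mu(x,y,s\,|\,\alpha)=\frac1{\mu!}\sum_{\sigma\in\Sym_n}x^{\st{exc}_\mu(\sigma)}y^{\st{drop}_\mu(\sigma)}s^{\st{fix}_\mu(\sigma)}\alpha^{\st{cyc}(\sigma)} .
\]
The colours along a cycle of $\sigma$ form a circular word. If this word is not constant, shrink it as above and classify its entries by their circular neighbours. Let \textbf{cval}, \textbf{cda}, \textbf{cdd} and \textbf{ctw} be the total numbers of valleys, double ascents, double descents and pairs of twins so obtained. Our first result is \cite[Theorem~1.1]{XZ24} when $\mu=1^n$.

\begin{theorem}\label{T1}
For every $\mu$,
\[
\Ac_\mu(x,y,s\,|\,\alpha)=\frac1{\mu!}\sum_{\sigma\in\Sym_n}(u_1u_2)^{(\st{cval}+\st{ctw})(\sigma)}u_3^{(\st{cda}-\st{ctw})(\sigma)}u_4^{(\st{cdd}-\st{ctw})(\sigma)}s^{\st{fix}_\mu(\sigma)}\alpha^{\st{cyc}(\sigma)} .
\]
\end{theorem}

Let $\W_\mu$ be the set of words with $\mu_i$ letters $i$ for each $i\in[m]$, together with one letter $\infty=m+1$. With $(a)_k=a(a+1)\cdots(a+k-1)$, put
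\[
\rho(w)=(\alpha t)^{\st{lmaxda}(w)}(\beta t)^{\st{rmaxdd}(w)}\prod_{i=1}^m\frac{(\alpha f)_{L_i(w)}}{L_i(w)!}\,\frac{(\beta g)_{R_i(w)}}{R_i(w)!}.
\]
Since $(a)_k/k!$ is the mean of $a^{\#\text{left records}}$ over $\Sym_k$, the product amounts to breaking ties among equal record peaks at random. We define
\[
A_\mu(\uu,s,f,g,t\,|\,\alpha,\beta)=\sum_{w\in\W_\mu}(u_1u_2)^{(\st{val}+\st{tw})(w)}u_3^{(\st{da}-\st{tw})(w)}u_4^{(\st{dd}-\st{tw})(w)}s^{\st{plat}(w)}\rho(w).
\]
For $\mu=1^n$ there are no twins or plateaux, and $L_i,R_i\le1$. In that case $A_\mu$ is the polynomial $A_n$ of Xu and Zeng. Our second result is the connection formula for words.

\begin{theorem}\label{T2}
Define $\omega_k$ by
\[
\sum_{k\ge0}\omega_kz^k=(1-sz)^{c}\Bigl(1+\frac{\tau_1z}{1-sz}+\frac{\tau_2z^2}{(1-sz)^2}\Bigr).
\]
For every $\mu$,
\begin{equation}\label{conn}
A_\mu(\uu,s,f,g,t\,|\,\alpha,\beta)=\sum_{0\le\nu\le\mu}\omega_{\mu_1-\nu_1}\cdots\omega_{\mu_m-\nu_m}\,\Ac_\nu(x,y,s\,|\,c).
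\end{equation}
\end{theorem}

For $\mu=1^n$ the left side does not involve $s$, so we may take $s=\tau_1/c$. Then $\omega_1=\tau_1-cs=0$, only the term $\nu=\mu$ remains, and \eqref{conn} becomes \eqref{XZ}. Our third result extends \cite[Theorem~1.3]{XZ24}.

\begin{theorem}\label{T3}
Let $\tilde z_i=z_i/(1-sz_i)$ and $E(v)=\prod_{i=1}^m(1+v\tilde z_i)$. Then
\begin{equation}\label{gf}
\sum_\mu A_\mu(\uu,s,f,g,t\,|\,\alpha,\beta)\,\zz^\mu=\prod_{i=1}^m(1+\tau_1\tilde z_i+\tau_2\tilde z_i^2)\cdot\Bigl(\frac{x-y}{xE(y)-yE(x)}\Bigr)^{c}.
\end{equation}
\end{theorem}

We turn to the zeros. Call a form $H(x,y)$ of degree $n$ \emph{real-rooted} if
\begin{equation}\label{rr}
H(x,y)=C\prod_{j=1}^n\bigl((1-r_j)x+r_jy\bigr),\qquad 0\le r_1\le\dots\le r_n\le1 .
\end{equation}
Equivalently, $H(x,1)$ vanishes identically or has only real nonpositive zeros. For nonzero real-rooted forms $H$ and $H^*$ of degrees $n$ and $n+1$, we say that $H$ \emph{interlaces} $H^*$ if $r_j^*\le r_j\le r^*_{j+1}$ for all $j$. Our fourth result is the following.

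\begin{theorem}\label{T4}
Let $\mu\ne0$ and $M=\max_i\mu_i$.
\begin{enumerate}
\item[(i)] If $\alpha,\beta,f,g,t\ge0$, $c>0$ and
\begin{equation}\label{range}
\max(\alpha,\beta)\,t\le\min\Bigl\{c,\ \frac{c+M-1}{M}\Bigr\},
\end{equation}
then $H_\mu=A_\mu((x,y,x,y),0,f,g,t\,|\,\alpha,\beta)$ is real-rooted.
\item[(ii)] If $\alpha>0$ and $a,b\in[0,1]$, then $H_\mu=\Ac_\mu(x,y,ax+by\,|\,\alpha)$ is real-rooted.
\end{enumerate}
Let $\mu^*$ be obtained by adding $1$ to one part of $\mu$. In case \textup{(i)}, assume that \eqref{range} holds for $\mu^*$, and that $c\ge1$ or the increased part was $0$. If $H_\mu$ and $H_{\mu^*}$ are nonzero, then $H_\mu$ interlaces $H_{\mu^*}$.
\end{theorem}

For permutations, \eqref{range} reads $\max(\alpha,\beta)t\le c$. Several results in this direction were known. The case $f=g=t=1$ follows from the stability theorem of Br\"and\'en, Leander and Visontai \cite{BLV16}. Haglund and Zhang \cite{HZ19} treated the binomial-Eulerian polynomials. Their theorem was extended through the Eulerian transformation by Br\"and\'en--Jochemko \cite{BJ22} and Athanasiadis \cite{At23}, and recently by Ma \cite{Ma26} to a cycle weight $q\ge1$. These last results concern cones of linear combinations, which we do not treat. Theorem~\ref{T4} allows every positive cycle weight, both fixed-point parameters, and repeated letters.

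For words, the case $\alpha=1$, $(a,b)=(0,1)$ of (ii) is Simion's theorem \cite{Si84}. Descent polynomials of Smirnov words are known to be real-rooted after summation over all contents on a given alphabet; see Br\"and\'en--Vecchi \cite{BV25} and Alexandersson \cite{Al26}. To our knowledge the statement for a fixed content is new.

Section~2 collects applications. Section~3 proves Theorems~\ref{T1}--\ref{T3} by cutting words at their largest letters. Section~4 proves Theorem~\ref{T4}, by writing $H_\mu$ as the diagonal of a bivariate polynomial that factors under a diamond product. Section~5 lists open problems.

\section{Applications}

\subsection{Symmetric functions}\label{sec:sym}
The right side of \eqref{gf} is symmetric in $z_1,\dots,z_m$. If $e_k$ denotes the $k$th elementary symmetric function of the $\tilde z_i$, then
\[
\frac{xE(y)-yE(x)}{x-y}=1-\sum_{k\ge2}(x^{k-1}y+\dots+xy^{k-1})\,e_k .
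\]
For $\uu=(x,y,x,y)$ the first product in \eqref{gf} equals $E(\alpha tx)E(\beta ty)$. This gives the following.

\begin{corollary}\label{sym}
The polynomial $A_\mu$ does not depend on the order of the parts of $\mu$. For $\uu=(x,y,x,y)$ and $s=0$, the series \eqref{gf} is $e$-positive, with coefficients in $\mathbb Q_{\ge0}[x,y,f,g,t,\alpha,\beta]$.
\end{corollary}

Modulo $z_1^2,\dots,z_m^2$ we have $E(v)=e^{vz}$, where $z=z_1+\dots+z_m$. Hence the multilinear part of \eqref{gf} is the exponential generating function
\[
e^{\tau_1z}\Bigl(\frac{x-y}{xe^{yz}-ye^{xz}}\Bigr)^c
\]
of \cite{XZ24}. Two further cases, both with $\uu=(x,y,x,y)$ and $s=0$, are known. For $\alpha=f=t=1$ and $\beta=0$ we get Stanley's formula for Smirnov words \cite[Example~2.5]{SW16}; see \cite{EW19} for refinements. For $\alpha=\beta=g=t=1$ and $f=0$ we get the binomial-Eulerian symmetric functions of Shareshian and Wachs \cite{SW20}, with $e_k$ in place of $h_k$.

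\begin{example}
Twins cannot be ignored. Take $s=t=\beta=0$ and $\alpha=f=1$. For $\mu=(2,1,1)$ the words of nonzero weight are $2131\infty$ and $3121\infty$. For $\mu=(1,2,1)$ they are $2132\infty$ and $3212\infty$. All four have weight $(u_1u_2)^2$. In the last word the two letters $2$ are twins. Without the correction by $\st{tw}$ its weight would be $u_1u_2u_3u_4$, and both Theorem~\ref{T2} and Corollary~\ref{sym} would fail.
\end{example}

\subsection{$\gamma$-positivity}
Let $\st{asc}(w)$ and $\st{des}(w)$ count the strict ascents and descents of the unpadded word $w\in\W_\mu$. Looking at the smaller letter of each gives $\st{asc}=\st{val}+\st{da}$ and $\st{des}=\st{val}+\st{dd}$. Thus $\uu=(x,y,x,y)$ gives $w$ the weight $x^{\st{asc}(w)}y^{\st{des}(w)}s^{\st{plat}(w)}\rho(w)$.

\begin{corollary}\label{gam}
If $\alpha=\beta$, then
\[
\sum_{w\in\W_\mu}x^{\st{asc}(w)}y^{\st{des}(w)}s^{\st{plat}(w)}\rho(w)=\sum_{j,k}\gamma_{\mu,j,k}\,s^k(xy)^j(x+y)^{n-k-2j}.
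\]
Here $\gamma_{\mu,j,k}$ is the sum of $\rho(w)$ over the $w\in\W_\mu$ with $\st{des}(w)=j$ and $\st{plat}(w)=k$ in which every double descent has a twin.
\end{corollary}

\begin{proof}
For $\alpha=\beta$, the series \eqref{gf} involves $\uu$ only through $u_1u_2$ and $u_3+u_4$. So we may replace $(x,y,x,y)$ by $(x,y,x+y,0)$. The surviving words have $\st{dd}=\st{tw}$. They therefore satisfy $\st{val}+\st{tw}=\st{des}$ and $\st{da}-\st{tw}=\st{asc}-\st{des}=n-\st{plat}-2\,\st{des}$.
\end{proof}

For $\rho=1$ this partial $\gamma$-positivity is due to Lin, Ma and Zhang \cite{LMZ21}. For $\mu=1^n$ the expansion is in \cite[Section~2.4]{XZ24}.

\subsection{Real zeros}
Take $\mu=1^n$, $\uu=(x,y,x,y)$ and $\alpha=\beta$. The $(\alpha,t)$-Eulerian polynomial $A_n(x,y,t\,|\,\alpha)$ of \cite{XZ24} is the case $f=g=1$, where $c=2\alpha$. The $(\alpha,t)$-binomial-Eulerian polynomial $\widetilde A_n(x,y,t\,|\,\alpha)$ is the case $f=0$, $g=1$, where $c=\alpha$.

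\begin{corollary}\label{perm}
Let $\alpha>0$. Then $A_n(x,y,t\,|\,\alpha)$ is real-rooted for $0\le t\le2$, and $\widetilde A_n(x,y,t\,|\,\alpha)$ is real-rooted for $0\le t\le1$. In these ranges consecutive nonzero members of each family interlace, and every nonzero $\gamma$-polynomial $\sum_j\gamma_{1^n,j,0}\,v^j$ has only real zeros.
\end{corollary}

\begin{proof}
Only the last claim needs an argument beyond Theorem~\ref{T4}(i). The forms are symmetric in $x$ and $y$, so the $r_j\ne1/2$ in \eqref{rr} come in pairs $r,1-r$. The product of the two corresponding factors is $r(1-r)(x+y)^2+(1-2r)^2xy$. Hence the $\gamma$-polynomial is a product of real factors of degree at most one.
\end{proof}

By \cite[Section~2.5]{XZ24}, the $\gamma$-polynomial of $A_n(x,y,t\,|\,\alpha)$ is the sum of $(2v)^{\st{drop}}t^{\st{fix}}\alpha^{\st{cyc}}$ over cycle Andr\'e permutations of $[n]$. This enumerator is therefore real-rooted in the same range.

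\begin{corollary}
For every $\mu\neq0$, each of the following polynomials is zero or has only real zeros:
\begin{enumerate}
\item[(a)] $\sum x^{\st{des}(w)}$, summed over the Smirnov words with $\mu_i$ letters $i$ for each $i$;
\item[(b)] $\sum x^{\st{exc}_\mu(\sigma)}\alpha^{\st{cyc}(\sigma)}$, summed over $\sigma\in\Sym_n$ with $\st{fix}_\mu(\sigma)=0$, for any $\alpha>0$;
\item[(c)] the coefficient of $\zz^\mu$ in the binomial-Eulerian symmetric function of \cite{SW20}, with $e_k$ in place of $h_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\alpha=f=t=1$ and $\beta=0$ in Theorem~\ref{T4}(i). The words of nonzero weight are then the Smirnov words ending in $\infty$, and each has $\rho=1$. Set $x=1$ and read the result as a polynomial in $y$. For (c), take $\alpha=\beta=g=t=1$ and $f=0$. In both cases $c=1$ and \eqref{range} holds for all $M$. For (b), take $a=b=0$ in Theorem~\ref{T4}(ii).
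\end{proof}

\section{Cutting at the largest letter: Proof of Theorems \ref{T1}--\ref{T3}}

The decompositions below are forms of Foata's first fundamental transformation for words \cite[Chapter~10]{Lo83}. The cut at $\infty$ is the one used in \cite{XZ24}.

\subsection{Flanked words}
A nonempty Smirnov word $v$ is \emph{flanked} if it stands between two letters larger than all of its own. The types of its entries, and its twins, do not depend on these two letters. No entry of $v$ has a twin outside $v$. Give $v$ the weight
\[
(u_1u_2)^{\st{val}+\st{tw}}u_3^{\st{da}-\st{tw}}u_4^{\st{dd}-\st{tw}}\prod_jz_{v_j}.
\]
Let $V_i$ be the total weight of the flanked words on the alphabet $[i]$, so that $V_0=0$.

\begin{lemma}\label{tele}
We have
\[
\prod_{i=1}^m(1-z_iV_{i-1})=\frac{x\prod_{i=1}^m(1+yz_i)-y\prod_{i=1}^m(1+xz_i)}{x-y}.
\]
\end{lemma}

\begin{proof}
A flanked word on $[i]$ is either the single letter $i$, which is a valley, or is uniquely of the form
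\[
i^{\epsilon}\,v_1\,i\,v_2\,i\cdots i\,v_k\,i^{\epsilon'},\qquad k\ge1,\quad\epsilon,\epsilon'\in\{0,1\},
\]
where $v_1,\dots,v_k$ are flanked words on $[i-1]$. The inner letters $i$ are peaks. An initial $i$ is a double descent and a final $i$ is a double ascent. They are twins exactly when both are present. Hence
\[
V_i=u_1u_2z_i+\frac{\bigl(1+(u_3+u_4)z_i+u_1u_2z_i^2\bigr)V_{i-1}}{1-z_iV_{i-1}}
=\frac{xyz_i+\bigl(1+(x+y)z_i\bigr)V_{i-1}}{1-z_iV_{i-1}} .
\]
It follows that
\[
(1-z_iV_{i-1})(V_i+x)=(1+yz_i)(V_{i-1}+x),
\]
and the same holds with $x$ and $y$ exchanged. Let $\Delta$ be the product in the lemma. Multiplying over $i$ gives
\[
\Delta\,(V_m+x)=x\prod_i(1+yz_i),\qquad \Delta\,(V_m+y)=y\prod_i(1+xz_i).
\]
Subtracting these two equations proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose first that $s=0$, so that only Smirnov words $w=w'\infty w''$ contribute. Write $w'=w^{(1)}\cdots w^{(m)}$, where $w^{(i)}$ occupies the positions at which the largest letter read so far is $i$. Then
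\[
w^{(i)}=(i\,v_1)\cdots(i\,v_k)\,i^{\epsilon},\qquad k\ge0,\quad\epsilon\in\{0,1\},
\]
where the $v_j$ are nonempty Smirnov words on $[i-1]$. Conversely, every concatenation of such factors is a Smirnov word with exactly this factorization.

Each $v_j$ is flanked in $w$ and contains no record. The $k$ letters $i$ that precede the $v_j$ are peaks and left records, so $L_i(w)=k$. The last letter $i$, present when $\epsilon=1$, is a double ascent and a left record.

Factor $w''$ in the mirror way, with parameters $k'=R_i(w)$ and $\epsilon'$. Outside the flanked words, the only double ascents and double descents are those recorded by $\epsilon$ and $\epsilon'$. Suppose that $\epsilon=\epsilon'=1$ for the value $i$. All letters to the right of this double descent, and all letters to the left of this double ascent, are at most $i$. So the two are twins.

The choices for different $i$ are independent, and the value $i$ contributes
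\begin{multline*}
\bigl(1+\alpha tu_3z_i+\beta tu_4z_i+\alpha\beta t^2u_1u_2z_i^2\bigr)\sum_{k,k'\ge0}\frac{(\alpha f)_k}{k!}\frac{(\beta g)_{k'}}{k'!}(z_iV_{i-1})^{k+k'}\\
=(1+\tau_1z_i+\tau_2z_i^2)(1-z_iV_{i-1})^{-c}.
\end{multline*}
Lemma~\ref{tele} now gives \eqref{gf} for $s=0$. An arbitrary word $w$ arises from $\bar w$ by replacing each entry $i\neq\infty$ with a run of some length $l\ge1$. This run has weight $s^{l-1}z_i^l$, so the replacement is the substitution $z_i\mapsto\tilde z_i$. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Let $C_\mu$ be the right side in Theorem~\ref{T1}, and let $\tilde V_i$ be $V_i$ after the substitution $z_j\mapsto\tilde z_j$.

Consider a cycle whose largest colour is $i$, and suppose this colour occurs $k$ times. Cut the cycle before each of these $k$ elements. Each block consists of an element of colour $i$ followed by a word in smaller colours. If that word is empty, the block contributes $1$ to $\st{fix}_\mu$. Otherwise the word, once shrunk, is flanked, and its plateaux are counted by $\st{fix}_\mu$. The elements of colour $i$ contribute no valleys, double ascents or double descents.

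A word of content $\nu$ has $\nu!$ labellings. So the exponential generating function of one block is $B_i=z_i(s+\tilde V_{i-1})$, and that of such cycles is $B_i^k/k$. By the exponential formula,
\[
\sum_\mu C_\mu\zz^\mu=\exp\Bigl(\alpha\sum_{i=1}^m\sum_{k\ge1}\frac{B_i^k}k\Bigr)=\prod_{i=1}^m(1-sz_i)^{-\alpha}(1-\tilde z_i\tilde V_{i-1})^{-\alpha}.
\]
By Lemma~\ref{tele}, this depends on $\uu$ only through $x$ and $y$. For $\uu=(x,y,x,y)$ we have $C_\mu=\Ac_\mu$, because $\st{exc}_\mu=\st{cval}+\st{cda}$ and $\st{drop}_\mu=\st{cval}+\st{cdd}$. This proves Theorem~\ref{T1}.

We have also recovered the known formula \cite{FZ88,Ze90}
\begin{equation}\label{cgf}
\begin{split}
\sum_\mu\Ac_\mu(x,y,s\,|\,\alpha)\zz^\mu&=\prod_i(1-sz_i)^{-\alpha}\Bigl(\frac{x-y}{xE(y)-yE(x)}\Bigr)^\alpha\\
&=\Bigl(\frac{x-y}{x\prod_i(1+(y-s)z_i)-y\prod_i(1+(x-s)z_i)}\Bigr)^\alpha .
\end{split}
\end{equation}
The series \eqref{gf} equals \eqref{cgf} at $\alpha=c$, multiplied by $\prod_i\sum_k\omega_kz_i^k$. Extracting the coefficient of $\zz^\mu$ proves Theorem~\ref{T2}. \qed

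\section{Diamond products and diagonals: Proof of Theorem \ref{T4}}

For real-rooted $p,p^*\in\mathbb R[X]$ with $\deg p^*=\deg p+1$, we say that $p$ \emph{interlaces} $p^*$ if their zeros alternate weakly. We use the Hermite--Kakeya theorem \cite[Section~6.3]{RS02} in the following form. If $\deg p^*=\deg p+1$, then $p$ interlaces $p^*$ if and only if every nonzero real linear combination of $p$ and $p^*$ is real-rooted. Consequently, a linear operator that preserves real-rootedness and raises all degrees by the same amount preserves interlacing.

\subsection{The diamond product}
Fix $c>0$ and define
\[
p\diamond q=\sum_{k\ge0}\frac{X^k(X-1)^k}{k!\,(c)_k}\,p^{(k)}(X)\,q^{(k)}(X).
\]
If $p$ and $q$ have degrees $d$ and $e$, then $p\diamond q$ has degree $d+e$. Its leading coefficient is the product of theirs times a positive number depending only on $c,d,e$. Up to an affine change of variable, the next lemma is due to Wagner \cite{Wa92} for $c=1$, and it belongs to Br\"and\'en's extension \cite{Br06} of Wagner's theorem. We include a proof.

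\begin{lemma}\label{dia}
Let $p,q\in\mathbb R[X]$ be nonzero, and suppose that all zeros of $q$ lie in $[0,1]$. If $p$ is real-rooted, then so is $p\diamond q$. If all zeros of $p$ lie in $[0,1]$, then so do those of $p\diamond q$.
\end{lemma}

\begin{proof}
Fix $\xi$ with $\operatorname{Im}\xi>0$, and let $G(v)=q(\xi+\xi(\xi-1)v)$. A zero $r$ of $q$ gives the zero $-r/\xi-(1-r)/(\xi-1)$ of $G$, which has positive imaginary part. So $G$ has no zero with $\operatorname{Im}v<0$.

For $\lambda>0$, the operator $T_\lambda=1+\lambda^{-1}v\,d/dv$ preserves this property. Indeed, $\operatorname{Im}v<0$ implies $\operatorname{Im}(G'/G)\ge0$ and $\operatorname{Im}(\lambda/v)>0$. The operator $T_cT_{c+1}\cdots T_{c+N-1}$ multiplies $v^k$ by $(c+N)_k/(c)_k$. Apply it to $G$, replace $v$ by $v/N$, and let $N\to\infty$. The limit is
\[
G_\infty(v)=\sum_k\frac{\xi^k(\xi-1)^kq^{(k)}(\xi)}{k!\,(c)_k}\,v^k .
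\]
Since $G_\infty(0)=q(\xi)\ne0$, Hurwitz's theorem gives $G_\infty(v)=q(\xi)\prod_j(1-v/v_j)$ with $v_j\neq0$ and $\operatorname{Im}v_j\ge0$.

If a nonconstant polynomial $P$ has no zero in the open upper half-plane, then $\operatorname{Im}(P'/P)<0$ there. Hence $P-P'/v_j$ has no zero there either. The same conclusion is trivial for a nonzero constant $P$. Therefore
\[
(p\diamond q)(\xi)=\bigl(G_\infty(d/dX)\,p\bigr)(\xi)\ne0 .
\]
As $p\diamond q$ has real coefficients, it is real-rooted.

Finally, suppose that the zeros of $p$ lie in $[0,1]$ and that $X\notin[0,1]$ is real. Then the nonzero terms in the definition of $(p\diamond q)(X)$ all have the sign of $p(X)q(X)\neq0$, so their sum is nonzero.
\end{proof}

Extend $\diamond$ bilinearly to power series in $\zz$ whose coefficients are polynomials in $X$. For series $P,Q$ with constant term $1$ that do not involve $X$, put
\[
[P,Q]=\bigl(XP+(1-X)Q\bigr)^{-c}.
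\]

\begin{lemma}\label{mult}
We have $[P_1,Q_1]\diamond[P_2,Q_2]=[P_1P_2,Q_1Q_2]$.
\end{lemma}

\begin{proof}
Let $U_i=XP_i+(1-X)Q_i$. The $k$th derivative of $U_i^{-c}$ in $X$ is $(c)_k(Q_i-P_i)^kU_i^{-c-k}$. By the binomial series, the left side equals
\[
\bigl(U_1U_2+X(1-X)(P_1-Q_1)(P_2-Q_2)\bigr)^{-c}.
\]
The expression in parentheses simplifies to $XP_1P_2+(1-X)Q_1Q_2$.
\end{proof}

\subsection{Passing to the diagonal}
Call $F\in\mathbb R[X,Z]$ \emph{$n$-admissible} if it has total degree $n$, the coefficient of $X^n$ is nonzero, and all zeros of $F(\cdot,Z)$ lie in $[0,1]$ for every $Z\in[0,1]$. Taking $\diamond$ in the variable $X$, Lemma~\ref{dia} shows that the product of a $d$-admissible and an $e$-admissible polynomial is $(d+e)$-admissible.

\begin{lemma}\label{diag}
If $F$ is $n$-admissible, then $F(Z,Z)=C\prod_{j=1}^n(Z-r_j)$ with $C\in\mathbb R$ and all $r_j\in[0,1]$. Suppose moreover that $F^*$ is $(n+1)$-admissible, that $F(\cdot,Z)$ interlaces $F^*(\cdot,Z)$ for every $Z\in[0,1]$, and that neither diagonal vanishes identically. Then $F(Z,Z)$ interlaces $F^*(Z,Z)$.
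\end{lemma}

\begin{proof}
We may assume that $F(Z,Z)\not\equiv0$. We first separate the zeros by a device of Nuij \cite{Nu68}. Let $N=n+1$ and $\varepsilon>0$, and let $p$ be real-rooted with $1\le\deg p\le N$. The graph of $p'/p$ shows that the zeros of $p+\varepsilon p'$ are as follows:
\begin{itemize}
\item the zeros of $p$, with multiplicities lowered by one;
\item one simple zero between any two consecutive distinct zeros of $p$;
\item one simple zero to the left of the least zero of $p$, at distance at most $N\varepsilon$.
\end{itemize}
Put $\delta=(N^2+1)\varepsilon$ and
\[
F_\varepsilon(X,Z)=\bigl((1+\varepsilon\partial_X)^NF\bigr)\bigl((1+2\delta)X-\delta,\,Z\bigr).
\]
For $Z\in[0,1]$, the polynomial $F_\varepsilon(\cdot,Z)$ has $n$ simple zeros
\[
0<\theta_1(Z)<\dots<\theta_n(Z)<1 .
\]
They are continuous in $Z$, because the leading coefficient is a nonzero constant.

By the intermediate value theorem, each $\theta_j$ has a fixed point $r_j\in(0,1)$. No point is fixed by two different $\theta_j$, and every fixed point is a zero of $F_\varepsilon(Z,Z)$. This polynomial has degree at most $n$ and is nonzero for small $\varepsilon$. Hence each $\theta_j$ has exactly one fixed point, and
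\[
F_\varepsilon(Z,Z)=C_\varepsilon\prod_{j=1}^n(Z-r_j).
\]
Moreover, $\theta_j(Z)>Z$ for $Z<r_j$, and $\theta_j(Z)<Z$ for $Z>r_j$. Letting $\varepsilon\to0$ along a sequence on which the $r_j$ converge proves the first claim.

For the second claim, perturb $F^*$ with the same $N$, $\varepsilon$ and $\delta$. The perturbation preserves interlacing, so $\theta_j^*\le\theta_j\le\theta^*_{j+1}$ on $[0,1]$. Evaluating at $r_j$ gives $\theta_j^*(r_j)\le r_j\le\theta_{j+1}^*(r_j)$. Therefore $r_j^*\le r_j\le r_{j+1}^*$, and these inequalities survive in the limit.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
We treat the two cases together.
\begin{itemize}
\item In case (i), put $a=\alpha t$, $b=\beta t$, $s=0$ and $\phi(z)=(1+axz)(1+byz)$.
\item In case (ii), put $c=\alpha$, $s=ax+by$ and $\phi(z)=1$.
\end{itemize}
In both cases $H_\mu$ is a form of degree $n$. Substitute $x=-Z$ and $y=1-Z$, so that $y-x=1$. By \eqref{gf} and \eqref{cgf}, $H_\mu(-Z,1-Z)=F_\mu(Z,Z)$, where
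\[
\sum_\mu F_\mu(X,Z)\,\zz^\mu=\prod_i\phi(z_i)\cdot\Bigl[\prod_i\bigl(1+(y-s)z_i\bigr),\ \prod_i\bigl(1+(x-s)z_i\bigr)\Bigr].
\]
Let $Y=Z-X$. Then $[1+(y-s)z,\,1+(x-s)z]=(1-(Y+s)z)^{-c}$, and Lemma~\ref{mult} gives
\begin{equation}\label{fact}
F_\mu=\bigl(\cdots(h_{\mu_1}\diamond h_{\mu_2})\diamond\cdots\bigr)\diamond h_{\mu_m},
\quad\text{where}\quad
\sum_{k\ge0}h_kz^k=\frac{\phi(z)}{(1-(Y+s)z)^{c}} .
\end{equation}

\smallskip
\emph{Step 1: $h_k$ is $k$-admissible for $k\le M$.}
The polynomial $h_k$ has total degree $k$, and the coefficient of $X^k$ is $(-1)^k(c)_k/k!$. It remains to locate its zeros. By continuity we may assume $0<Z<1$, that is, $x<0<y$. The condition $X\in[0,1]$ then means $Y\in[-y,-x]$.

In case (ii), $h_k$ is a multiple of $(Y+s)^k$, and $x\le s\le y$. This settles that case.

In case (i), let $\lambda_k=(c+k-1)/k$, so that $(c)_k/k!=\lambda_1\cdots\lambda_k$. The sequence $\lambda_k$ is monotone, so \eqref{range} says that $a,b\le\lambda_k$ for $1\le k\le M$. We have $h_0=1$ and $h_1=cY+ax+by$. The zero of $h_1$ lies in $[-y,-x]$, because $cx\le ax+by\le cy$. For $k\ge2$,
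\[
h_k=\lambda_1\cdots\lambda_{k-1}\,Y^{k-2}\,q_k(Y),\qquad q_k(Y)=\lambda_kY^2+(ax+by)Y+\frac{abxy}{\lambda_{k-1}} .
\]
Here $q_k(0)\le0$, while
\begin{align*}
q_k(-y)&=(\lambda_k-b)y^2-axy\,(1-b/\lambda_{k-1})\ge0,\\
q_k(-x)&=(\lambda_k-a)x^2-bxy\,(1-a/\lambda_{k-1})\ge0 .
\end{align*}
So the convex quadratic $q_k$ has one zero in $[-y,0]$ and the other in $[0,-x]$.

\smallskip
\emph{Step 2: real-rootedness.}
By \eqref{fact} and Step~1, $F_\mu$ is $n$-admissible. Lemma~\ref{diag} gives
\[
H_\mu(-Z,1-Z)=C\prod_{j=1}^n(Z-r_j),\qquad r_j\in[0,1].
\]
Homogenizing replaces $Z-r_j$ by $-x-r_j(y-x)=-((1-r_j)x+r_jy)$. This is \eqref{rr}.

\smallskip
\emph{Step 3: interlacing.}
The series \eqref{gf} and \eqref{cgf} are symmetric, so we may assume that the increased part is $\mu_1=k$. We claim that $h_k$ interlaces $h_{k+1}$ for each $Z\in[0,1]$. This is clear in case (ii), and also when $k=0$.

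In case (i) with $c\ge1$, the sequence $\lambda_k$ is nonincreasing, and $abxy\le0$. At the zero $Y_0$ of $h_1$ we have
\[
q_2(Y_0)=(\lambda_2-c)Y_0^2+abxy/c\le0 ,
\]
which settles $k=1$. For $k\ge2$ and real $Y$,
\[
q_{k+1}(Y)-q_k(Y)=(\lambda_{k+1}-\lambda_k)Y^2+abxy\,(\lambda_k^{-1}-\lambda_{k-1}^{-1})\le0 .
\]
Thus the zeros of $q_k$ lie between those of $q_{k+1}$. The remaining zeros of $h_k$ and $h_{k+1}$ are at $Y=0$, which lies between the zeros of $q_k$. The claim follows.

By Lemma~\ref{dia}, each operator $p\mapsto p\diamond h_{\mu_i}$ preserves real-rootedness, and hence interlacing. So $F_\mu(\cdot,Z)$ interlaces $F_{\mu^*}(\cdot,Z)$ for every $Z\in[0,1]$. The second part of Lemma~\ref{diag} completes the proof. \qed

\begin{remark}
Steps 1 and 2 remain valid if $a$ and $b$ depend on the letter $i$. For $\mu=1^n$, $c=1$ and $a_i=1$, they reprove the result of \cite{At23} that the Eulerian transform of a polynomial with all zeros in $[-1,0]$ is real-rooted.
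\end{remark}

\section{Open problems}

We have shown that \eqref{range} is sufficient, and we do not claim that it is necessary. Some bound of this kind is needed. For $\beta=0$, $f=1$ and $\mu=1^3$,
\[
H_\mu(x,1)=x\bigl(\alpha^3t^3x^2+\alpha(3\alpha t+1)x+\alpha\bigr).
\]
The quadratic factor has discriminant $\alpha^4\bigl((3t+1/\alpha)^2-4t^3\bigr)$, which is negative when $t>9/4$ and $\alpha$ is large. So the bound $\max(\alpha,\beta)t\le c$ for permutations cannot be improved by a constant factor larger than $9/4$.

\begin{problem}
Determine all $t$ for which $\widetilde A_n(x,y,t\,|\,\alpha)$ is real-rooted for every $n$ and every $\alpha>0$.
\end{problem}

\begin{problem}
Find an extension of Theorem~\ref{T2} that also keeps track of the statistics in the $(p,q)$-analogue of \cite{XZ26}.
\end{problem}

\end{document}
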